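\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\title[Topological complexity of aspherical spaces]{Topological complexity of aspherical spaces:\\ rigidity and undecidability}
\author{Claude}
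\date{Autonomous unpublished manuscript}
\keywords{topological complexity, aspherical manifold, bar construction, torus bundle, undecidability}
\subjclass[2020]{Primary: 55M30; Secondary: 20J06, 20F10, 55R70}

\begin{document}

\begin{abstract}
Iwase and Miyata computed the topological complexity of $S^3/Q_8$ by an algorithm based on the adjoint action of the fundamental group on its bar construction. We study this action for infinite groups. We prove that a finite aspherical complex satisfies $\tc=\cat$ if and only if it is homotopy equivalent to a torus. We then prove that topological complexity is not computable for closed aspherical manifolds of any given dimension $n\ge 8$. For even $n$, no algorithm can even separate those with $\tc\le n+6$ from those with $\tc=2n$. Both results use a new lower bound: the fundamental class of a closed aspherical $n$-manifold is carried by the subgroups whose centralisers have codimension at most $\tc-n$.
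\end{abstract}

\maketitle

\section{Introduction}

The topological complexity of a path-connected space $X$ is a homotopy invariant due to Farber \cite{F03}. We use its reduced form: $\tc(X)$ is the smallest $t$ for which $X\times X$ is a union of $t+1$ open sets, over each of which one can choose a path from $x$ to $y$ continuously in $(x,y)$. It is compared with the reduced L-S category by
\begin{equation}\label{eq:farber}
\cat(X)\le \tc(X)\le 2\cat(X).
\end{equation}

If $X$ is aspherical with fundamental group $G$, then $\cat(X)$ is the cohomological dimension $\cd G$, by theorems of Eilenberg--Ganea, Stallings and Swan. For a closed aspherical $n$-manifold, \eqref{eq:farber} therefore reads $n\le\tc\le 2n$. Farber \cite{F06} posed the problem of describing $\tc(X)$ in terms of $G$. The lower bound in \eqref{eq:farber} is attained by tori. The upper bound is attained by the Klein bottle \cite{CV} and by non-elementary torsion-free hyperbolic groups \cite{D20}; see also \cite{Li}. General lower bounds are given in \cite{GLO15,FM,FGLO,EFMO}. Such results suggest that a closed aspherical manifold should have $\tc=2n$ unless its group has a centre; compare the questions of Neofytidis \cite[\S5]{N}.

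Iwase and Sakai \cite{IS} identified $\tc$ with a fibrewise L-S category. This replaces the bar construction of $G\times G$ by that of $G$ with the adjoint action \cite{IST}. In this way Iwase and Miyata \cite{IM} reduced the equality $\tc(S^3/Q_8)=6$ to a finite linear system, which they solved by computer; see \cite{Min} for later work on quaternionic space forms. Their wider aim was a computational way to determine topological complexity.

In this paper we take their method from finite groups to aspherical spaces. It gives a complete answer at the lower end of \eqref{eq:farber}: among finite aspherical complexes, only tori occur there. It also shows that Farber's problem has no algorithmic solution. Indeed, up to an additive constant, no algorithm improves on \eqref{eq:farber} for all closed aspherical manifolds. For arbitrary finite complexes, uncomputability is clear, because contractibility is undecidable. Our examples are explicit torus bundles over surfaces. Their L-S category is known, and their fundamental groups are linear.

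Section \ref{sect:results} contains the statements, and \S\S\ref{sect:carrier}--\ref{sect:main} contain the proofs. Manifolds are smooth, and aspherical spaces are connected. For standard facts on group cohomology we refer to \cite{B}.

\section{Results}\label{sect:results}

For a discrete group $G$, let $P^\infty G$ be the realisation of its nerve and $P^tG$ the $t$-skeleton. There is one $t$-cell $\{g_1|\cdots|g_t\}$ for each $t$-tuple of non-trivial elements. A subgroup $H$ gives a subcomplex $P^\infty H$. The group $G$ acts on $P^\infty G$ by conjugating all entries. The stabiliser of a cell is the centraliser $C(g_1,\dots,g_t)$ of its entries, and it fixes the cell pointwise.

Let $X$ be a finite aspherical complex with fundamental group $G$ and universal cover $\widetilde X$. For an invariant subcomplex $P\subset P^\infty G$, we write
\[
E(P)=\widetilde X\times_{\mathrm{ad}}P
\]
for the associated bundle over $X$ with fibre $P$. We regard $X\times X$ as a space over $X$ by the second projection.

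\begin{fact}[\cite{IS,IST,IM}; compare \cite{FGLO}]\label{fact:section}
If $\tc(X)\le t$, then there is a map $s:X\times X\to E(P^tG)$ over $X$ whose composite with the inclusion into $E(P^\infty G)$ is a homotopy equivalence, and is one on each fibre.
\end{fact}

We recall the construction of $s$ in \S\ref{sect:carrier}. The following subcomplexes are our main tool.

\begin{definition}
Let $\cd G=n$ and $j\ge0$. We denote by $Z_j\subset P^\infty G$ the union of the cells $\{g_1|\cdots|g_t\}$ such that $\cd C(g_1,\dots,g_t)\ge n-j$.
\end{definition}

Passing to a face can only enlarge the centraliser, so $Z_j$ is an invariant subcomplex.

\begin{thm}\label{thm:carrier}
Let $M$ be a closed aspherical $n$-manifold with fundamental group $G$, and suppose that $\tc(M)\le n+j$. Then the following hold.
\begin{enumerate}
\item The map $H_*(Z_j;B)\to H_*(G;B)$ is surjective for every $G$-module $B$.
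\item The group $G$ is generated by the elements $g$ with $\cd C(g)\ge n-j$.
\end{enumerate}
\end{thm}

\begin{remark}
The idea of bounding $\tc$ by dimensions of centralisers is due to Farber and Mescher \cite{FM}, and is developed in \cite{FGLO,D20,EFMO}. Those estimates ask all centralisers of non-trivial elements to be small. Theorem \ref{thm:carrier} allows large centralisers, and asks only that they do not carry the fundamental class.
\end{remark}

Our first application does not require $X$ to be a manifold.

\begin{thm}\label{thm:rigid}
A finite aspherical complex $X$ satisfies $\tc(X)=\cat(X)$ if and only if it is homotopy equivalent to a torus $T^n$, $n\ge0$.
\end{thm}

The case $\cat(X)=1$ is known \cite{GLO13}. The case $\cat(X)=2$ shows that a finite aspherical complex with $\tc\le2$ is homotopy equivalent to a graph or to $T^2$.

\begin{notation}
Let $S$ be a closed orientable surface of genus $g\ge2$, and let $\pi=\pi_1(S)$, with standard generators $a_1,b_1,\dots,a_g,b_g$. For a homomorphism $\rho:\pi\to\SL_k(\Z)$ we put
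\[
M_\rho=\widetilde S\times_\rho T^k .
\]
This is a closed orientable aspherical manifold of dimension $n=k+2$. Its fundamental group $\Z^k\rtimes_\rho\pi$ embeds in $\SL_{k+1}(\Z)\times\pi$, and so is linear. When $\rho(a_i)=\phi_i$ and $\rho(b_i)=1$ for all $i$, we write $M_\rho=M(\phi_1,\dots,\phi_g)$.
\end{notation}

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $n\ge8$. There is an algorithm which assigns to each finite presentation $\cP$ of a group $Q$ a list of matrices $\phi_1,\dots,\phi_g\in\SL_{n-2}(\Z)$, such that the $n$-manifold $M_\cP=M(\phi_1,\dots,\phi_g)$ has the following properties.
\begin{enumerate}
\item If $Q$ is trivial, then $\tc(M_\cP)\le n+6$.
\item If $Q$ is non-trivial, then $\tc(M_\cP)=2n$ for even $n$, and $\tc(M_\cP)\ge 2n-1$ for odd $n$.
\end{enumerate}
Consequently, no algorithm computes the topological complexity of closed aspherical $n$-manifolds.
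\end{thm}

A triangulation of $M_\cP$ and a presentation of its fundamental group can be written down from the matrices, so the conclusion holds for these forms of input as well. Letting $n$ grow, we see that for $\varepsilon>0$ no algorithm returns a number between $\tc(M)$ and $(2-\varepsilon)\tc(M)$ for every closed aspherical $M$. For $\varepsilon=0$, the number $2\dim M$ does.

The same constructions rule out several other descriptions of $\tc$.

\begin{thm}\label{thm:examples}
\begin{enumerate}
\item For every even $n\ge8$, there is a closed aspherical $n$-manifold with $\tc\le n+6$ which has a finite cover with $\tc=2n$.
\item For every even $n\ge8$, there are closed aspherical $n$-manifolds with $\tc\le n+6$ and with $\tc=2n$ whose fundamental groups are linear and have isomorphic profinite completions.
\item For every $n\ge5$, there is a closed non-positively curved $n$-manifold $M$ with $\tc(M)\le n+4<2n$ such that every subgroup of finite index in $\pi_1(M)$ has trivial centre.
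\end{enumerate}
\end{thm}

A covering which raises $\tc$ was first found by Dranishnikov \cite{D14}, among complexes which are not aspherical manifolds.

For a subgroup $\Lambda\subset\SL_k(\Z)$, let $c(\Lambda)$ be the least integer $c\ge0$ such that $\Lambda$ is generated by its elements $\phi$ with $\rank(\phi-1)\le c$. Theorem \ref{thm:main} rests on the following two lemmas, which tie $\tc-n$ to this number.

\begin{lem}\label{lem:lower}
For every $\rho:\pi\to\SL_k(\Z)$, we have $\tc(M_\rho)\ge n+c(\rho(\pi))+2$.
\end{lem}

\begin{lem}\label{lem:upper}
If $\rank(\phi_i-1)\le c$ for all $i$, then $\tc(M(\phi_1,\dots,\phi_g))\le n+2c+2$.
\end{lem}

\begin{remark}
We do not determine the least dimension in which Theorem \ref{thm:main} holds. Nor do we know whether a closed aspherical $n$-manifold can have $\tc=n+1$.
\end{remark}

\section{Proof of Theorem \ref{thm:carrier}}\label{sect:carrier}

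First, we recall the map of Fact \ref{fact:section}. Let $EG$ be the realisation of the simplicial set $[q]\mapsto G^{q+1}$, on which $G\times G$ acts by $(g,h)f=gfh^{-1}$ in each entry. Its quotient by $G\times1$ is $P^\infty G$, and the remaining action of $1\times G$ is the adjoint one.

Let $U_0,\dots,U_t$ be an open cover of $X\times X$ with continuous choices of paths. For $(x,y)\in\widetilde X\times\widetilde X$ over $U_i$, the lift of the chosen path starting at $x$ ends at a point $f_i(x,y)y$, with $f_i(x,y)\in G$. The function $f_i$ is locally constant, and $f_i(gx,hy)=gf_i(x,y)h^{-1}$. A partition of unity on $X\times X$ combines the $f_i$ into an equivariant map $f$ from $\widetilde X\times\widetilde X$ to the $t$-skeleton of $EG$. Then $(x,y)\mapsto(y,f(x,y))$ is an equivariant map $\widetilde X\times\widetilde X\to\widetilde X\times EG$ of contractible free $(G\times G)$-spaces. The induced map of orbit spaces is $s$.

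Now let $X=M$ and $t=n+j$. Let $\Z^w$ be the orientation module of $M$. Let $\cO$ be the local system on $E(P^\infty G)$ which corresponds under $s$ to the orientation system of $M\times M$.

\begin{prop}\label{prop:vanish}
$H_{2n}(E(P^tG\cup Z_j),E(Z_j);\cO)=0$.
\end{prop}

\begin{proof}
The space $E(P^tG\cup Z_j)$ is obtained from $E(Z_j)$ by attaching, in order of increasing $p$, one copy of $(\widetilde M/C)\times(\Delta^p,\partial\Delta^p)$ for each orbit of $p$-cells of $P^tG$ outside $Z_j$. Here $C$ is the stabiliser of the cell, so that $p\le n+j$ and $\cd C\le n-j-1$. Since $\widetilde M/C$ is a $K(C,1)$, the homology of this pair vanishes above degree $p+\cd C\le2n-1$, for any local coefficients. The claim follows by induction on the skeleta.
\end{proof}

Second, we intersect with a fibre. Choose a closed $n$-disc $D\subset M$ and a lift of it to $\widetilde M$. For an invariant subcomplex $P$, excision gives a homomorphism
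\[
r:H_{2n}(E(P);\cO)\longrightarrow H_{2n}((D,\partial D)\times P;\cO)\cong H_n(P;\Z^w),
\]
which is natural in $P$. Since $s$ is a map over $M$ and an equivalence on fibres, $r(s_*[M\times M])$ maps to the fundamental class $[M]\in H_n(G;\Z^w)$, up to sign. By Proposition \ref{prop:vanish}, the image of $s_*[M\times M]$ in $E(P^tG\cup Z_j)$ comes from $E(Z_j)$. Applying $r$, we obtain a class $z\in H_n(Z_j;\Z^w)$ with $\iota_*z=[M]$, where $\iota:Z_j\to P^\infty G$ is the inclusion.

By Poincar\'e duality, each element of $H_*(G;B)$ has the form $u\frown[M]$. This equals $\iota_*(\iota^*u\frown z)$, which proves (1).

For (2), let $H$ be the subgroup generated by the elements $g$ with $\cd C(g)\ge n-j$. Then $Z_j\subset P^\infty H$, so $H_n(H;\Z^w)\to H_n(G;\Z^w)=\Z$ is surjective. This map is induced by the covering $\widetilde M/H\to M$. Its image is $[G:H]\Z$ if the index is finite, and is zero otherwise. Hence $H=G$. \qed

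\section{Proof of Theorem \ref{thm:rigid}}\label{sect:rigid}

It is known that $\tc(T^n)=n=\cat(T^n)$ \cite{F03}. Conversely, let $G=\pi_1(X)$ and suppose that $\tc(X)=\cd G=n$. We may assume $n\ge1$. The group $G$ is torsion-free.

Let $A\subset G$ be the normal subgroup of elements with finite conjugacy class. Two elements of $A$ generate a group whose centre has finite index. By Schur's theorem its commutator subgroup is finite, hence trivial. Thus $A$ is abelian, and its rank is at most $n$. We have to show that $G=A$.

\begin{prop}\label{prop:manifold}
If $X$ is homotopy equivalent to a closed manifold, then $G=A$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:carrier} (2) with $j=0$, the group $G$ is generated by elements $g$ with $\cd C(g)=n$. A subgroup of infinite index is the fundamental group of an open aspherical $n$-manifold, and so has cohomological dimension less than $n$. Hence all these generators lie in $A$.
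\end{proof}

A finitely generated torsion-free virtually abelian group is the fundamental group of a closed flat manifold. It therefore suffices to show that $G$ is virtually abelian.

The module $H^n(G;\Z G)$ is non-zero and finitely generated over $G$, so it has a simple quotient. This quotient is a vector space over a prime field $\K$. Hence the right $G$-module
\[
D=H^n(G;\K G)=H^n(G;\Z G)\otimes\K
\]
is non-zero. For the rest of this section, modules and tensor products are over $\K$.

Take a resolution $0\to R_n\to\cdots\to R_0\to\K\to0$ by finitely generated projective $\K G$-modules. Then $D$ is the cokernel of the dual map $R_{n-1}^*\to R_n^*$. Thus $D$ is finitely presented, and for left modules $B$ and right modules $B'$ we have natural isomorphisms
\begin{equation}\label{eq:top}
H^n(G;B)\cong D\otimes_GB,\qquad H_n(G;B')\cong\Hom_G(D,B').
\end{equation}
The same holds for any subgroup of finite index in $G$, with the same $D$.

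Let $I\subset\K G$ and $\bar I\subset\K[G/A]$ be the augmentation ideals, and write $I^q$ for the $q$-th tensor power of $I$. The augmentation sequences define classes $b\in H^1(G;I)$ and $\bar b\in H^1(G;\bar I)$.

\begin{prop}\label{prop:cup}
$b^{n-1}\smile\bar b=0$ in $H^n(G;I^{n-1}\otimes\bar I)$.
\end{prop}

\begin{proof}
Let $G\times G$ act on $\K G$ by $(g,h)f=gfh^{-1}$. The sequence $0\to I\to\K G\to\K\to0$ then defines the Costa--Farber class $v\in H^1(G\times G;I)$, which restricts to $b$ on $G\times1$. It vanishes on the diagonal, so $\tc(X)\le n$ implies $v^{n+1}=0$ \cite{CF}. Up to sign, multiplication by $v$ is the connecting homomorphism of
\[
0\to I^{n+1}\to\K G\otimes I^n\to I^n\to0 .
\]
Hence $v^n$ lifts to $H^n(G\times G;\K G\otimes I^n)$. Restricting a lift to $G\times1$, we obtain a class $\theta\in H^n(G;\K G\otimes I^n)$ which maps to $b^n$ and is fixed by $1\times G$.

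By \eqref{eq:top}, the rule $d\otimes a\mapsto d\otimes(1\otimes a)$ identifies $D\otimes I^n$ with $H^n(G;\K G\otimes I^n)$. Under this identification, $(1,h)$ acts by
\[
d\otimes a\longmapsto dh^{-1}\otimes hah^{-1}.
\]
We may view $\theta\in D\otimes I^n\subset D\otimes\K[G^n]$ as a finitely supported function $G^n\to D$. Its support is invariant under conjugation, and hence lies in $A^n$. Therefore $\theta=\sum_i d_i\otimes a_i$, where each $a_i$ lies in the $n$-th tensor power of $I\cap\K A$.

It follows that $b^n=\sum_i d_i\otimes a_i$ in $D\otimes_GI^n$. The map $I^n\to I^{n-1}\otimes\bar I$ kills each $a_i$, and it sends $b^n$ to $b^{n-1}\smile\bar b$.
\end{proof}

Let $G_0$ be the centraliser of $A$. It is the centraliser of a finite subset of $A$ spanning $A\otimes\mathbb Q$, so it has finite index in $G$. Put $\Gamma=G_0/A$. Central elements act trivially on cohomology, so $A$ acts trivially on $D=H^n(G_0;\K G_0)$. Thus $D$ is a finitely presented right $\K\Gamma$-module.

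\begin{prop}\label{prop:projective}
$D$ is projective over $\K\Gamma$.
\end{prop}

\begin{proof}
Let $B$ be a left $\K\Gamma$-module. The modules $\K G\otimes I^q$, $q\ge0$, form a free resolution of $\K$ over $G_0$, with syzygies $I^q$. Hence every $u\in H^{n-1}(G_0;B)$ is the image of $b^{n-1}|_{G_0}$ under a $G_0$-map $I^{n-1}\to B$. By Proposition \ref{prop:cup}, we get $u\smile\bar b|_{G_0}=0$. In other words, the connecting homomorphism $H^{n-1}(G_0;B)\to H^n(G_0;B\otimes\bar I)$ of
\[
0\to B\otimes\bar I\to B\otimes\K[G/A]\to B\to0
\]
is zero. By \eqref{eq:top}, the map
\[
D\otimes_\Gamma(B\otimes\bar I)\longrightarrow D\otimes_\Gamma(B\otimes\K[G/A])
\]
is then injective. Since $B\otimes\K[G/A]$ is free over $\K\Gamma$, its kernel is $\Tor_1^{\K\Gamma}(D,B)$. So $D$ is flat, and a finitely presented flat module is projective.
\end{proof}

Since $D\ne0$, Proposition \ref{prop:projective}, \eqref{eq:top} and Shapiro's lemma give
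\[
0\ne\Hom_{G_0}(D,\K\Gamma)\cong H_n(G_0;\K\Gamma)\cong H_n(A;\K).
\]
So $A$ has rank $n$, and $G_0$ has a central subgroup $L\cong\Z^n$. The group $H^q(L;\K G_0)$ is $\K[G_0/L]$ for $q=n$, and is zero otherwise. The Lyndon--Hochschild--Serre spectral sequence yields
\[
D\cong H^0(G_0/L;\K[G_0/L]).
\]
As $D\neq0$, the group $G_0/L$ is finite. Thus $G$ is virtually abelian, and Proposition \ref{prop:manifold} gives $G=A\cong\Z^n$. \qed

\section{Proof of Lemmas \ref{lem:lower} and \ref{lem:upper}}\label{sect:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Put $G=\Z^k\rtimes_\rho\pi$ and $c=c(\rho(\pi))$. If $c\ge1$, let $R\subset\pi$ be the preimage of the subgroup generated by the elements $\phi\in\rho(\pi)$ with $\rank(\phi-1)<c$. If $c=0$, let $R$ be trivial. In both cases $R\ne\pi$.

Suppose that $\tc(M_\rho)\le n+j$ with $j=c+1$. Take a cell $\{g_1|\cdots|g_t\}$ of $Z_j$, and let $H\subset\pi$ be generated by the images of the $g_i$. We claim that $H$ is cyclic or is contained in $R$.

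If $H$ is not cyclic, then its centraliser in the surface group $\pi$ is trivial. Hence $C(g_1,\dots,g_t)$ is the sublattice of $\Z^k$ fixed by $\rho(H)$. Its rank is at least $n-j=k-c+1$. This forces $c\ge1$ and $\rank(\phi-1)<c$ for all $\phi\in\rho(H)$, so that $H\subset R$.

Let $V$ be the union of the complexes $P^\infty C$, where $C$ runs over the maximal cyclic subgroups of $\pi$. Distinct such subgroups meet trivially, so this union is a wedge. By the claim, the projection $P^\infty G\to P^\infty\pi$ maps $Z_j$ into $W=P^\infty R\cup V$.

We now use integral homology. The map $H_2(Z_j)\to H_2(G)$ is surjective by Theorem \ref{thm:carrier}, and $H_2(G)\to H_2(\pi)$ is surjective because $G\to\pi$ splits. Hence $H_2(W)\to H_2(\pi)$ is surjective.

On the other hand, $H_2(V)=0$, and the map
\[
H_1(V\cap P^\infty R)=\bigoplus_C(C\cap R)\longrightarrow\bigoplus_CC=H_1(V)
\]
is injective. By the Mayer--Vietoris sequence, $H_2(R)\to H_2(W)$ is surjective. So the covering $\widetilde S/R\to S$ is surjective on $H_2$. This implies $R=\pi$, a contradiction.
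\end{proof}

For the upper bound, we start from Grant's inequality $\tc(M)\le2\dim M-\dim T$ for a free action of a compact Lie group $T$ \cite{Gr}. We allow the acting group to vary over the manifold, as in the F-structures of Cheeger and Gromov \cite{CG}. The point is that a pair of points meets only two of the groups.

\begin{prop}\label{prop:local}
Let a closed $n$-manifold $M$ be the union of compact connected submanifolds $M_1,\dots,M_g$ of codimension zero. Suppose that $M_i\cap M_j=M_0$ for $i\ne j$, where $M_0$ is a non-empty submanifold of the same kind. Let a torus $T$ act smoothly and freely on $M_0$. Suppose that, for each $i$, the action of a closed subgroup $T_i\subset T$ of codimension at most $c$ extends to a smooth free action on $M_i$. Then
\[
\tc(M)\le2n-\dim T+2c .
\]
\end{prop}

\begin{proof}
Put $d=2n-\dim T+2c$ and $T_0=T$. The sets $M'_0=M_0$ and $M'_i=M_i\smallsetminus M_0$, $i\ge1$, partition $M$. For $0\le i,j\le g$, the group $T_{ij}=T_i\cap T_j$ acts freely on the connected space $M_i\cup M_j$.

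Partition $M'_i\times M'_j$ into the orbits of the diagonal action of $T_{ij}$. This defines an equivalence relation on $M\times M$. It is the union of the orbit relations of the groups $T_{ij}$ on the compact sets $M_i\times M_j$, so it is closed. Hence the quotient $Y$ is compact and metrisable, and the quotient map $q:M\times M\to Y$ is closed.

Each $(M'_i\times M'_j)/T_{ij}$ is a manifold, possibly with corners, of dimension at most $d$. It maps injectively to $Y$. Thus $Y$ is a countable union of compact sets of dimension at most $d$, and the countable closed sum theorem gives $\dim Y\le d$.

A fibre of $q$ is a closed submanifold $\{(\tau x,\tau y):\tau\in T_{ij}\}$, with $x\in M'_i$ and $y\in M'_j$. Choose a path $\gamma$ from $x$ to $y$ in $M_i\cup M_j$. Since the action is free, $(\tau x,\tau y)\mapsto\tau\gamma$ is a continuous choice of paths over the fibre. It extends to a tubular neighbourhood. As $q$ is closed, every point of $Y$ therefore has an open neighbourhood $U$ such that paths can be chosen continuously over $q^{-1}(U)$.

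Since $\dim Y\le d$, this open cover of $Y$ has a refinement consisting of $d+1$ families of pairwise disjoint open sets. The preimages of the unions of these families show that $\tc(M)\le d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Remove from $S$ disjoint open annuli $A_1,\dots,A_g$ around simple closed curves representing $b_1,\dots,b_g$. The remainder $S_0$ is connected, and the monodromy is trivial over it. Our manifold is obtained from $M_0=S_0\times T^k$ by attaching $\bar A_i\times T^k$ for each $i$. On the fibres, the attaching map is the identity at one end and $\phi_i$ at the other.

Let $M_i$ be the part over $S_0\cup A_i$, and let $T_i\subset T^k$ be the fixed subgroup of $\phi_i$. It has codimension $\rank(\phi_i-1)\le c$, and it acts freely on $M_i$ by translation in the fibres. Proposition \ref{prop:local} gives $\tc\le2n-k+2c=n+2c+2$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:examples}}\label{sect:main}

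We use two classical results.

\begin{fact}[Adian, Rabin \cite{R}]\label{fact:rabin}
No algorithm decides whether a finite presentation defines the trivial group.
\end{fact}

\begin{fact}[\cite{Gri}]\label{fact:handlebody}
Every automorphism of the fundamental group of an orientable $3$-dimensional handlebody is induced by a homeomorphism fixing a base point on the boundary.
\end{fact}

\begin{prop}\label{prop:nielsen}
Suppose that $\phi_1,\dots,\phi_l$ and $\psi_1,\dots,\psi_{g-l}$ generate the same group $\Lambda$. Let $\rho,\rho':\pi\to\Lambda$ kill all the $b_i$, and send $(a_1,\dots,a_g)$ to
\[
(\phi_1,\dots,\phi_l,1,\dots,1)\quad\text{and}\quad(1,\dots,1,\psi_1,\dots,\psi_{g-l}),
\]
respectively. Then $\rho'=\rho\alpha$ for some $\alpha\in\Aut(\pi)$.
\end{prop}

\begin{proof}
Elementary Nielsen moves transform both tuples into $(\phi_1,\dots,\phi_l,\psi_1,\dots,\psi_{g-l})$. So the two tuples differ by an automorphism of the free group $\pi/\langle\!\langle b_1,\dots,b_g\rangle\!\rangle$. This is the fundamental group of a handlebody bounded by $S$, and Fact \ref{fact:handlebody} lifts the automorphism to $\pi$.
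\end{proof}

Our monodromy groups are the fibre products of Mihailova \cite{Mih}. Miller \cite{Mil} used them to show that generation is undecidable in a product of two free groups. They are used as groups of integer matrices in \cite{BMV}.

Fix a Schottky subgroup $\langle\xi,\eta\rangle\subset\SL_2(\Z)$ of rank two, generated by high powers of two hyperbolic matrices without a common eigenline. All its non-trivial elements are hyperbolic, so none of them has eigenvalue $1$.

Let $\cP=\langle x_1,\dots,x_p\mid r_1,\dots,r_q\rangle$, where we may assume $p\ge1$. We embed the free group $F$ on the $x_i$ in $\SL_2(\Z)$ by $x_i\mapsto\xi^i\eta\xi^{-i}$. Let $N\subset F$ be the normal closure of the relators, so that $Q=F/N$. Put $k=n-2$ and $m=\lfloor k/2\rfloor$. We embed $F^m$ in $\SL_k(\Z)$ by block diagonal matrices, with a last diagonal entry $1$ if $k$ is odd. Define
\[
\Lambda_\cP=\{(f_1,\dots,f_m)\in F^m : f_1N=\cdots=f_mN\}.
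\]
Then $\Lambda_\cP/N^m\cong Q$.

Let $\phi_1,\dots,\phi_l$, where $l=p+mq$, be the $p$ elements $(x_i,\dots,x_i)$ together with the $mq$ elements which have a relator in one coordinate and $1$ elsewhere. They generate $\Lambda_\cP$, since the conjugates of the latter by diagonal elements generate $N^m$. Let $\psi_1,\dots,\psi_{mp}$ be the generators of $F^m$ which have some $x_i$ in one coordinate and $1$ elsewhere. With $g=l+mp$, we put
\[
M_\cP=M(\phi_1,\dots,\phi_l,1,\dots,1),\qquad M'_\cP=M(1,\dots,1,\psi_1,\dots,\psi_{mp}).
\]
All these matrices are computable from $\cP$. Since $\rank(\psi_i-1)=2$, Lemma \ref{lem:upper} gives
\begin{equation}\label{eq:small}
\tc(M'_\cP)\le n+6 .
\end{equation}

\begin{prop}\label{prop:large}
If $Q\ne1$ and $\rho(\pi)=\Lambda_\cP$, where $S$ has any genus at least two, then $\tc(M_\rho)\ge n+2m+2$.
\end{prop}

\begin{proof}
An element $\phi\in\Lambda_\cP$ with $\rank(\phi-1)<2m$ has a coordinate with eigenvalue $1$. That coordinate is trivial, so $\phi\in N^m$. Since $N^m\ne\Lambda_\cP$, we obtain $c(\Lambda_\cP)\ge2m$. Now apply Lemma \ref{lem:lower}.
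\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $Q=1$, then $\Lambda_\cP=F^m$. By Proposition \ref{prop:nielsen}, the aspherical manifolds $M_\cP$ and $M'_\cP$ have isomorphic fundamental groups. They are thus homotopy equivalent, and (1) follows from \eqref{eq:small}.

The number $n+2m+2$ equals $2n$ for even $n$ and $2n-1$ for odd $n$. So (2) follows from Proposition \ref{prop:large} and \eqref{eq:farber}.

For $n\ge8$ we have $n+6<2n-1$. An algorithm computing $\tc(M_\cP)$ would therefore contradict Fact \ref{fact:rabin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(1) Let $\cP$ present $\Z/2$. The monodromy group of $M'_\cP$ is $F^m$, and $\Lambda_\cP$ has index $2^{m-1}$ in it. Pull the bundle back to the corresponding finite cover of $S$. The result is a finite cover of $M'_\cP$ with monodromy group $\Lambda_\cP$. The claim follows from \eqref{eq:small} and Proposition \ref{prop:large}.

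(2) We follow an idea of Platonov and Tavgen' \cite{PT}. Let $\cP$ present Higman's group \cite{H}, which is infinite and has no non-trivial finite quotient. Then $\tc(M_\cP)=2n$ and $\tc(M'_\cP)\le n+6$. Let $\rho$ and $\rho'$ be the two monodromies.

The subgroup $N$ surjects onto every finite quotient of $F$. Hence $\Lambda_\cP\supset N^m$ and $F^m$ have the same image in $\SL_k(\Z/e!)$, for each $e\ge2$. By Proposition \ref{prop:nielsen}, applied to this image, the closed set
\[
\{\alpha\in\Aut(\widehat\pi):\widehat\rho\,'\equiv\widehat\rho\,\alpha \bmod e!\}
\]
is non-empty. Here hats denote profinite completions and continuous extensions. These sets are nested, and $\Aut(\widehat\pi)$ is compact because $\pi$ is finitely generated. So $\widehat\rho\,'=\widehat\rho\,\alpha$ for some $\alpha$. This gives an isomorphism between the profinite completions $\widehat\Z^k\rtimes_{\widehat\rho}\widehat\pi$ and $\widehat\Z^k\rtimes_{\widehat\rho'}\widehat\pi$.

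(3) We use Gromov's construction of graph manifolds by exchanging circle factors \cite{Gro}. Let $k=n-2\ge3$, and let $\Sigma$ be a sphere with $2k$ holes. Give $\Sigma$ a non-positively curved metric which is a product near the boundary, with boundary circles of length one. Put $M_0=\Sigma\times\mathbb R^k/\Z^k$, and group its boundary tori into $k$ pairs.

Join the $i$-th pair by a flat cylinder $T^{k+1}\times[0,1]$. Attach it by the identity at one end, and at the other by the isometry which exchanges the boundary circle of $\Sigma$ with the $i$-th circle of $T^k$. The result $M$ is closed and non-positively curved. The action of the subtorus $T_i\subset T^k$ on which the $i$-th coordinate vanishes extends freely over the $i$-th cylinder. By Proposition \ref{prop:local}, $\tc(M)\le2n-k+2=n+4$.

Let $z\in\pi_1(M)$ centralise a subgroup $H$ of finite index. We use the Bass--Serre tree of the above splitting, whose edge groups are abelian. For each vertex $x$, the intersection of $H$ with the vertex group $G_x\cong\pi_1(\Sigma)\times\Z^k$ is non-abelian, and so fixes no vertex other than $x$. Hence $z\in G_x$. As $z$ centralises a subgroup of finite index in $G_x$, it lies in the centre $\Z^k$ of $G_x$. This holds for every vertex $x$.

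The centre of $G_x$ meets the centre of a neighbouring vertex group across the $i$-th cylinder in the $i$-th coordinate hyperplane of $\Z^k$. These $k$ hyperplanes have trivial intersection, so $z=1$.
\end{proof}

\end{document}
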